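# Kähler currents on Fourier–Mukai partners

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two compact complex manifolds with equivalent derived categories share a good deal of geometry. For example, Toën and Vaquié showed that the derived category detects whether a manifold is Moishezon [TV]. It does not detect the Kähler property: flopping one line on a general quintic threefold gives a non-Kähler manifold with the same derived category [BO]. The Kähler counterpart of their theorem must therefore be bimeromorphic. Recall that Fujiki's class 𝒞 consists of the compact spaces bimeromorphic to Kähler manifolds.

**Question.** *Is every Fourier–Mukai partner of a compact Kähler manifold in the class 𝒞?*

This is an instance of the principle, discussed by Teleman [Te], that a moduli space of sheaves inherits geometric properties from the manifold carrying the sheaves.

### 1.1. Results

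**We do not answer the question in full.** We reduce it, in every dimension and for arbitrary kernels, to a special case of a conjecture of Boucksom that does not involve sheaves. We also derive several unconditional consequences.

Call a compact complex manifold *generically Kähler* if it carries a closed positive (1,1)-current that is a smooth Kähler form on a dense Zariski open set. Boucksom's conjecture [Bo] predicts that any compact complex $n$-fold with a closed positive (1,1)-current $T$ satisfying $\int T_{ac}^n>0$ lies in 𝒞. In particular, it predicts this for generically Kähler manifolds.

Let $X$ and $Y$ be compact complex manifolds. Let $P\in D^b_{coh}(X\times Y)$ be a kernel whose integral transform $\Phi:D^b_{coh}(Y)\to D^b_{coh}(X)$ is fully faithful.

**Theorem A.** *Suppose that $X$ is in 𝒞. Then some modification of $Y$ admits a Moishezon morphism onto a generically Kähler manifold $S$. The same holds for every irreducible subvariety of $Y$. Consequently:*

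- *$Y$ is in 𝒞 if Boucksom's conjecture holds for $S$;*
- *$Y$ is in 𝒞 if and only if it has the bounded mass property (2.1.3);*
- *every irreducible surface contained in $Y$ is in 𝒞.*

**Theorem B.** *If $X$ satisfies the $\partial\bar\partial$-lemma, then so does $Y$. In particular, the $\partial\bar\partial$-lemma is invariant under Fourier–Mukai equivalence.*

### 1.2. Organization of the paper

Section 2 states a version of Theorem A for arbitrary families of complexes and splits its proof into three propositions. Sections 3, 4 and 5 prove these in turn. Section 6 proves Theorem B and is independent of them.

### 1.3. Relation to other works

The closest earlier work is [Te]. Teleman considers a generically stable family of vector bundles on a fixed Kähler manifold. He uses Donaldson's functional to extend its Weil–Petersson form to a closed positive current, and deduces that such a family is degenerate when its base is a non-Kähler surface. See also [BS]. Section 4.1 adapts this extension argument to varying supports. Corollary 2.2.3 removes from his result on surfaces the assumptions of stability, local freeness and full support.

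The new points are the reduction of arbitrary complexes to bundles whose supports move in the class 𝒞, and the proof that the remaining extension data are relatively algebraic. The reduction rests on the work of Fujiki [F1, F2] and Toma [To] on Douady spaces. The treatment of extensions combines relative algebraic reduction with Rosenlicht's idea of separating general orbits by their equations [R].

### 1.4. Notation

Manifolds are connected. A point of a compact irreducible space is *general* if it avoids a proper analytic subset, and *very general* if it avoids countably many such subsets. We write $Y^\circ$ for a dense Zariski open subset of $Y$, which may shrink during an argument.

A *family on $X$ over $Y$* is an object $A\in D^b_{coh}(X\times Y)$. Its derived restriction to $X\times\{y\}$ is $A_y$. When we replace $Y$ by a smooth modification, we pull back all families. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

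## 2. Formulation of main results

### 2.1. Definitions

**2.1.1. Definition.** A surjective holomorphic map $Y\to S$ is *Moishezon* if it is bimeromorphic over $S$ to a projective morphism.

Compositions of Moishezon morphisms of compact spaces are Moishezon. If the target of a Moishezon morphism is in 𝒞, so is its source.

**2.1.2. Definition.** Let $g:Y\to S$ be surjective with connected fibres. A family $A$ is *constant along $g$* if, for some $Y^\circ$, we have $A_y\cong A_{y'}$ whenever $y,y'\in Y^\circ$ and $g(y)=g(y')$.

**2.1.3. Definition.** A compact Hermitian $n$-fold $(Y,\gamma)$ has the *bounded mass property* if $\int_Y(\gamma+dd^c\varphi)^n$ is bounded as $\varphi$ ranges over the smooth functions with $\gamma+dd^c\varphi>0$.

This property is independent of $\gamma$ and is a bimeromorphic invariant [GL]. It holds for Kähler manifolds. It also holds for all surfaces, as one sees by taking $\gamma$ Gauduchon. We use the following theorem of Boucksom, Guedj and Lu [BGL]:

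*A compact complex manifold is in 𝒞 if it has the bounded mass property and carries a closed positive (1,1)-current whose top non-pluripolar power has positive mass.*

### 2.2. Arbitrary families

**2.2.1. Theorem.** *Let $X$ be a manifold in 𝒞, let $Y$ be a compact complex manifold, and let $P$ be any family on $X$ over $Y$. After a modification of $Y$, there are surjective holomorphic maps of compact manifolds*
$$Y\xrightarrow{\;g\;}S_1\longrightarrow S$$
*such that $S$ is generically Kähler, $S_1\to S$ is Moishezon, and $P$ is constant along $g$.*

**2.2.2. Corollary.** *If $Y$ has the bounded mass property, then $S_1$ is in 𝒞.*

**Proof.** Write $g_0:Y\to S$ for the composite, and put $N=\dim Y$ and $s=\dim S$. Choose Hermitian forms $\gamma_Y$ and $\gamma_S$. By Lelong's lower bound, the smooth fibres of $g_0$ have volume at least some $c>0$. If $\gamma_S+dd^c\varphi>0$, then
$$c\int_S(\gamma_S+dd^c\varphi)^s\le\int_Y\bigl(\gamma_Y+g_0^*\gamma_S+dd^cg_0^*\varphi\bigr)^N.$$
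So $S$ has the bounded mass property. By [BGL] it lies in 𝒞, and hence so does $S_1$. ∎

**2.2.3. Corollary.** *Let $Y$ be a compact non-Kähler surface. Every family over $Y$, on any manifold in 𝒞, is constant along the algebraic reduction of $Y$. In particular, if $Y$ has algebraic dimension zero, the general members of the family are isomorphic.*

**Proof.** A smooth surface in 𝒞 is Kähler. Corollary 2.2.2 therefore gives $\dim S_1\le1$. ∎

**2.2.4. Proof of Theorem A.** The objects $P_y=\Phi(\mathcal O_y)$ are pairwise non-isomorphic. So the map $g$ of Theorem 2.2.1 is bimeromorphic, and $Y\to S$ is Moishezon. The same argument applies to the pullback of $P$ to a resolution of any irreducible subvariety. The three consequences follow from 2.1.1, 2.1.3 and Corollary 2.2.2. ∎

### 2.3. Plan of proof of Theorem 2.2.1

In 3.2.2 we define *elementary* families. These are direct images of families of polystable bundles whose supports are parametrized by a Kähler manifold.

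**2.3.1. Proposition.** *The triangulated category $D^b_{coh}(X\times Y)$ is generated, under shifts and cones, by the elementary families and the families whose support does not dominate $Y$.*

**2.3.2. Proposition.** *Given finitely many elementary families, there is, after a modification of $Y$, a map $g_0:Y\to S$ onto a generically Kähler manifold along which they are all constant.*

Call a surjective map $g:Y\to S_1$ with connected fibres *saturated* if every meromorphic $S_1$-map from $Y$ to a space projective over $S_1$ is constant on the general fibre of $g$.

**2.3.3. Proposition.** *If $g$ is saturated, the families constant along $g$ are closed under cones.*

These propositions imply the theorem as follows. Build $P$ from finitely many generators as in 2.3.1, and take $g_0:Y\to S$ as in 2.3.2. Among the factorizations $Y\dashrightarrow S_1\to S$ with the first map dominant and the second Moishezon, choose one with $\dim S_1$ maximal. After Stein factorization and modifications, we obtain a saturated map $g:Y\to S_1$ of manifolds. All the generators are constant along $g$, so $P$ is constant along $g$ by 2.3.3.

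## 3. Generalities

We use freely resolution of singularities, flattening [H], generic flatness and generic base change. We also use that holomorphic maps of compact spaces take constructible sets to constructible sets.

The class 𝒞 is closed under products, subvarieties and meromorphic images, and each irreducible member has a Kähler modification [F1, V]. If $M$ is in 𝒞, the reduced irreducible components of its Douady space are compact and in 𝒞 [F1, F2].

### 3.1. Isomorphism loci

**3.1.1. Lemma.** *For a family $A$ over $Y$ on a compact manifold, the set $\{(y,y'):A_y\cong A_{y'}\}$ is constructible in $Y\times Y$.*

**Proof.** By resolution and noetherian induction, it suffices to treat two families $A,B$ over a compact manifold $N$ and to prove that $\{n\in N^\circ:A_n\cong B_n\}$ is constructible.

Let $p$ be the projection to $N$ and put $\mathcal V=R^0p_*R\mathcal Hom(A,B)$. We may assume that over $N^\circ$ the cohomology sheaves of $A$ and $B$ are flat, and that $\mathcal V$ is locally free with fibres $\operatorname{Hom}(A_n,B_n)$.

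The natural maps $p^*\mathcal V\otimes\mathcal H^i(A)\to\mathcal H^i(B)$ give tautological maps of coherent sheaves over a projective compactification of the total space of $\mathcal V|_{N^\circ}$. By generic flatness, the locus where these maps are fibrewise bijective is constructible. Its image in $N$ is the required set. ∎

### 3.2. Elementary families

**3.2.1. Definition.** Let $Z\subset X\times Y$ be an irreducible subvariety dominating $Y$. A *model* of $Z$ consists of:

- a surjective map $\mathcal Z\to T$ of compact Kähler manifolds, and a holomorphic map $\nu:\mathcal Z\to X$;
- a dominant meromorphic map $t:Y\dashrightarrow T$, holomorphic on $Y^\circ$, such that $\mathcal Z\to T$ is smooth over $t(Y^\circ)$;
- a compact manifold $W$, obtained from the closure of $\mathcal Z\times_TY^\circ$ in $\mathcal Z\times Y$ by blow-ups with centres over $Y\setminus Y^\circ$.

Write $\rho:W\to\mathcal Z$ and $p:W\to Y$ for the projections. We require that $q=(\nu\rho,p)$ map $W$ bimeromorphically onto $Z$.

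Models exist. The rule $y\mapsto Z_y$ defines a meromorphic map to the Douady space of $X$. Take for $T$ a Kähler modification of its image, and for $\mathcal Z$ a Kähler modification of the image of $Z$ in $X\times T$.

We always fix the pullback $\kappa$ to $W$ of a Kähler form on $\mathcal Z$. It is closed and semipositive, and it is Kähler on the fibres $W_y$ for $y\in Y^\circ$. The map $p$ is a Kähler morphism. Since the blow-ups have centres over $Y\setminus Y^\circ$, it has a relative Kähler form that is cohomologous to $\kappa$ on these fibres.

**3.2.2. Definition.** A family is *elementary* if it has the form $Rq_*\mathcal E$, where $W$ is a model and $\mathcal E$ is a vector bundle on $W$ with no coherent subsheaf of rank strictly between $0$ and $\operatorname{rk}\mathcal E$.

**3.2.3. Proof of Proposition 2.3.1.** We use induction on the dimension of the support. By the usual dévissage, it suffices to treat a torsion-free sheaf on an irreducible subvariety $Z$ dominating $Y$. Pulling back to a modification of $Z$ and pushing forward again changes the sheaf only by a complex with smaller support. So it suffices to treat $Rq_*\mathcal E$, where $\mathcal E$ is a coherent sheaf on a model $W$ of $Z$.

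By a second induction, on $r=\operatorname{rk}\mathcal E$, we may assume that $r>0$ and that $\mathcal E$ has no subsheaf of intermediate rank. This condition is bimeromorphically invariant. It remains to make $\mathcal E$ locally free by passing to another model.

Let $V\subset W$ be defined by the $r$-th Fitting ideal of $\mathcal E$. For general $y$, the fibre $V_y$ is a subspace of $\mathcal Z$. So $y\mapsto(t(y),V_y)$ is a meromorphic map to the product of $T$ and the Douady space of $\mathcal Z$. Let $T'$ be a Kähler modification of its image.

Let $\mathcal Z'$ be a Kähler modification of the image of $W$ in $\mathcal Z\times T'$ on which the ideal of the universal subspace becomes invertible. These data give a model $W'$. After further blow-ups over $Y\setminus Y^\circ$, it maps holomorphically to $W$, and the Fitting ideal pulls back to an invertible ideal. The pullback of $\mathcal E$ modulo torsion is then locally free. ∎

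### 3.3. Polystability

We use the following boundedness theorem of Toma [To, §§5–6], which extends [F1]. Let $W\to M$ be a Kähler morphism of compact spaces, smooth with connected fibres over $M^\circ$, and let $\mathcal E$ be coherent on $W$.

*For every real $c$, the torsion-free quotients of slope at most $c$ of the sheaves $\mathcal E_m$, $m\in M^\circ$, lie in finitely many irreducible components of the relative Douady space of $\mathcal E$. These components are compact.*

Over $M^\circ$, rank and slope are constant along each component.

**3.3.1. Lemma.** *Let $\mathcal E$ be as in 3.2.2, and suppose that $p$ has positive relative dimension. For general $y$, the restriction of $\mathcal E$ to each connected component of $W_y$ is $\kappa$-polystable.*

**Proof.** Let $W\to M\to Y$ be the Stein factorization, and let $\mu$ be the slope of the bundles $\mathcal E_m$. Consider the finitely many components that contain a nonzero torsion-free quotient of slope at most $\mu$. Shrinking $M^\circ$, we discard those that do not dominate $M$. At least one remains, since $\mathcal E_m$ is its own quotient.

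Among the remaining components, choose $D$ with the smallest slope $\mu_0$, and then with the smallest rank $r_0$. For $d\in D$ over $M^\circ$, let $Q_d$ be the corresponding quotient modulo torsion. It has rank $r_0$ and slope at most $\mu_0$. By minimality, every nonzero torsion-free quotient of $Q_d$ of slope at most $\mu_0$ has slope $\mu_0$ and rank $r_0$. Thus $Q_d$ is stable of slope $\mu_0$.

Let $\widehat W$ be a resolution of the component of $W\times_MD$ dominating $D$, chosen so that the universal quotient modulo torsion becomes a vector bundle $\mathcal Q$. Let $\sigma:\widehat W\to W$ be the projection. The kernel of $\mathcal E\to\sigma_*\mathcal Q$ has rank less than $\operatorname{rk}\mathcal E$, so it is zero.

For general $w\in W$, the fibre $\sigma^{-1}(w)$ is smooth and $\mathcal E(w)$ injects into $H^0(\sigma^{-1}(w),\mathcal Q)$. Evaluating at finitely many general points of this fibre, we obtain for general $m$ an injection
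$$\mathcal E_m\hookrightarrow Q_{d_1}^{**}\oplus\dots\oplus Q_{d_k}^{**}.$$
The target is polystable of slope $\mu_0\le\mu$, so $\mu_0=\mu$. The saturation of $\mathcal E_m$ in the target has the same slope, and is therefore a direct summand. It agrees with $\mathcal E_m$ in codimension one. Both sheaves are reflexive, so they are equal. ∎

## 4. Weil–Petersson forms

### 4.1. One elementary family

**4.1.1. Proposition.** *For an elementary family there is a smooth closed semipositive (1,1)-form $\eta$ on $Y^\circ$ with the following properties.*

**(a)** *Near every point of $Y$ there is a plurisubharmonic function $v\not\equiv-\infty$ with $\eta\le dd^cv$ on $Y^\circ$.*

**(b)** *If a tangent vector $\xi$ satisfies $dt(\xi)=0$ and $\eta(\xi,\bar\xi)=0$, then the first-order deformation of $\mathcal E_y$ along $\xi$ is trivial.*

**(c)** *The form $\eta$ restricts to zero on every submanifold of $Y^\circ$ along which $t$ and the isomorphism class of $\mathcal E_y$ are constant.*

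**Proof.** Let $n$ be the relative dimension of $p$. If $n=0$, take $\eta=0$. Assume from now on that $n\ge1$.

For a Hermitian metric $h$ on $\mathcal E$ with curvature $F_h$, put
$$\Theta_h=\tfrac{i}{2\pi}F_h-\lambda\kappa\cdot\mathrm{id},\qquad \eta(h)=-p_*\bigl(\operatorname{tr}(\Theta_h\wedge\Theta_h)\wedge\kappa^{n-1}\bigr).$$
The constant $\lambda$ is chosen so that $\operatorname{tr}\Theta_h\wedge\kappa^{n-1}$ has integral zero on each component of $W_y$. One constant serves all components because $W$ is connected. The form $\eta(h)$ is smooth and closed on $Y^\circ$.

*Construction.* Shrink $Y^\circ$ so that Lemma 3.3.1 applies and $\dim\operatorname{End}\mathcal E_y$ is constant. The idempotents splitting $\mathcal E_y$ into stable bundles then extend to a neighbourhood of $y$. By [UY] and the implicit function theorem, there is, locally on $Y^\circ$, a smooth metric $h$ that is Hermite–Einstein on each fibre:
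$$\Theta_h\wedge\kappa^{n-1}|_{W_y}=0.$$

Fix a smooth metric $h_0$ on all of $W$. Write $h=h_0e^s$ and $h_\tau=h_0e^{\tau s}$. The Bott–Chern transgression formula gives
$$\eta(h)=\eta(h_0)+dd^cm,\qquad m(y)=2\int_0^1\!\int_{W_y}\operatorname{tr}(s\,\Theta_{h_\tau})\wedge\kappa^{n-1}\,d\tau. \tag{4.1}$$
Here $m(y)$ is Donaldson's functional of the pair $(h_0,h)$ on $W_y$. That functional vanishes at $h_0$ and is minimized by every Hermite–Einstein metric [Do], [K, Ch. VI]. So $m$ does not depend on the choice of $h$. It is a smooth function on all of $Y^\circ$, and
$$m\le0. \tag{4.2}$$
We define $\eta$ by (4.1).

*Positivity.* Restrict to a disc in $Y^\circ$ with coordinate $z$. Split off the direction that is $\kappa$-orthogonal to the fibres. Then
$$\kappa=\kappa_f+c\,i\,dz\wedge d\bar z,\qquad \Theta_h=\Theta_f+i\,dz\wedge a+i\,a^*\wedge d\bar z+b\,i\,dz\wedge d\bar z.$$
Here $\kappa_f$ and $\Theta_f$ are vertical, and $a$ is a vertical $\operatorname{End}\mathcal E$-valued (0,1)-form. We have $c\ge0$ because $\kappa$ is semipositive. The coefficient of $i\,dz\wedge d\bar z$ in $-\operatorname{tr}(\Theta_h^2)\wedge\kappa^{n-1}$ is
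$$c_n|a|^2\kappa_f^n\;-\;(n-1)\,c\operatorname{tr}(\Theta_f^2)\wedge\kappa_f^{n-2}\;-\;2\operatorname{tr}(b\,\Theta_f)\wedge\kappa_f^{n-1},$$
where $c_n>0$ and the middle term is absent for $n=1$.

Since $\Theta_f$ is primitive, the last term vanishes. The middle term is nonnegative by the pointwise Hodge–Riemann relation. Hence
$$\eta\ge c_n\Bigl(\int_{W_y}|a|^2\kappa_f^n\Bigr)\,i\,dz\wedge d\bar z.$$
When $dt(\partial_z)=0$, the form $a$ represents a nonzero multiple of the Kodaira–Spencer class. This proves (b).

In the situation of (c), Grauert's theorem shows that the restricted family is locally trivial. We may then choose $h$ constant along it, which gives $\eta(h)=0$.

*The boundary.* Over a small ball in $Y$, the manifold $W$ has a Kähler form $\Omega$. After shrinking the ball, there is a constant $C$ with
$$-\operatorname{tr}(\Theta_{h_0}^2)\wedge\kappa^{n-1}\le C\,\Omega^{n+1}.$$
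Write $C\,p_*\Omega^{n+1}=dd^cv_1$ with $v_1$ plurisubharmonic. By (4.1), we have $0\le\eta\le dd^c(v_1+m)$ on $Y^\circ$. By (4.2), the function $v_1+m$ is locally bounded above. It therefore extends plurisubharmonically across $Y\setminus Y^\circ$. This proves (a). ∎

### 4.2. Proof of Proposition 2.3.2

**4.2.1.** Index the given families and their models by $j$. Put $G_j=R(\rho_j,p_j)_*\mathcal E_j$, a family on $\mathcal Z_j$. For $y\in Y^\circ$, the sheaf $G_{j,y}$ is the bundle $\mathcal E_{j,y}$ supported on the fibre over $t_j(y)$. Write $y\sim y'$ if $G_{j,y}\cong G_{j,y'}$ for all $j$.

This relation is constructible by Lemma 3.1.1. For general $y$, the fibre over $y$ of its closure is the closure of the class of $y$. These fibres define a meromorphic map from $Y$ to its own Douady space. Two general points have the same image exactly when they are equivalent, because constructible sets with the same closure must meet.

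After Stein factorization and modifications, we obtain a surjective map $g_0:Y\to S$ of compact manifolds with connected fibres. Its fibres in $Y^\circ$ are the components of the equivalence classes. The elementary families have members $R\nu_{j*}G_{j,y}$, so they are constant along $g_0$. We may assume that the $t_j$ are holomorphic and that $g_0$ is submersive on $Y^\circ$.

**4.2.2.** Choose Kähler forms $\omega_j$ on the $T_j$, and put
$$\omega=\sum_j(\eta_j+t_j^*\omega_j).$$
This form is closed and semipositive on $Y^\circ$. It has finite mass, because the bounds in 4.1.1(a) persist under pullback to a modification.

We claim that, after shrinking $Y^\circ$, we have $\ker\omega=\ker dg_0$. The inclusion $\ker dg_0\subset\ker\omega$ follows from 4.1.1(c) and semipositivity.

For the converse, let $N\subset T_Y$ be the common kernel of the $dt_j$ and the Kodaira–Spencer maps of the $G_j$. These are maps of coherent sheaves on $Y$. We may therefore assume that, on $Y^\circ$, the sheaf $N$ is a subbundle whose fibres are the pointwise kernels. By 4.1.1(b), $\ker\omega\subset N$.

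Along an integral curve of a local holomorphic section of $N$, the maps $t_j$ are constant and the Kodaira–Spencer classes of the $\mathcal E_j$ vanish identically. The bundles are thus locally constant along the curve, so the curve lies in a fibre of $g_0$. Hence $N\subset\ker dg_0$, which proves the claim.

**4.2.3.** The fibres of $g_0$ in $Y^\circ$ are connected and $\omega$ is closed. So $\omega=g_0^*\omega_S$ for a Kähler form $\omega_S$ on a dense Zariski open set $S^\circ$. If $S$ is a point, we are done. Otherwise, in the notation of 2.2.2,
$$c\int_{S^\circ}\omega_S\wedge\gamma_S^{s-1}\le\int_{Y^\circ}\omega\wedge g_0^*\gamma_S^{s-1}\wedge\gamma_Y^{\dim Y-s}<\infty.$$
By the Skoda–El Mir theorem [De, III.2], the trivial extension of $\omega_S$ to $S$ is a closed positive current. Thus $S$ is generically Kähler. ∎

## 5. Extensions

Throughout this section, $g:Y\to S_1$ is saturated.

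### 5.1. Sections on a fibre

**5.1.1. Lemma.** *Let $\mathcal N$ be a coherent sheaf on $Y$, locally free on $Y^\circ$. Let $F$ be a very general fibre of $g$. Let $H$ be a finite-dimensional space of meromorphic sections of $\mathcal N|_F$ that are holomorphic on $F\cap Y^\circ$. Then the kernel of the evaluation map $H\to\mathcal N(y)$ is independent of the general point $y\in F$.*

**Proof.** After a modification and removal of torsion, we may assume that $\mathcal N$ is locally free and that $D=Y\setminus Y^\circ$ is a divisor. For each $k$, the evaluation map
$$g^*g_*\mathcal N(kD)\longrightarrow\mathcal N(kD)$$
defines a meromorphic $S_1$-map from $Y$ to a Grassmannian of quotients of $g_*\mathcal N(kD)$. This Grassmannian is projective over $S_1$, so the map is constant on the general fibre.

For very general $F$, this constancy and base change hold for all $k$ at once. Since $H\subset H^0(F,\mathcal N(kD)|_F)$ for some $k$, the lemma follows. ∎

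### 5.2. Proof of Proposition 2.3.3

**5.2.1.** Let $e:A\to B$ be a morphism of families that are constant along $g$. With $p:X\times Y\to Y$ the projection, put
$$\mathcal V=R^0p_*R\mathcal Hom(A,B),\quad \mathcal A=R^0p_*R\mathcal Hom(A,A),\quad \mathcal B=R^0p_*R\mathcal Hom(B,B).$$
On $Y^\circ$, these sheaves are locally free and commute with base change.

Fix a very general fibre $F$, and put $F^\circ=F\cap Y^\circ$. Let $A_0$ and $B_0$ represent the isomorphism classes of $A_y$ and $B_y$ for $y\in F^\circ$. The group $G=\operatorname{Aut}A_0\times\operatorname{Aut}B_0$ is a connected linear algebraic group acting on $V=\operatorname{Hom}(A_0,B_0)$.

Each $e_y$ determines a $G$-orbit $O_y\subset V$, which is stable under nonzero scalars. This orbit determines the cone of $e_y$ up to isomorphism. We will show that it is the same for very general $y\in F$.

**5.2.2.** The identifications $A_y\cong A_0$ can be chosen holomorphically near each point of $F^\circ$. Indeed, the dimensions of the groups $\operatorname{Ext}^i(A_0,A_y)$ are constant there.

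They can also be chosen meromorphically near each point of $F$. To see this, take finitely many generators of the coherent sheaf $R^0p_*R\mathcal Hom(A_0\boxtimes\mathcal O_F,A|_{X\times F})$ on a small ball. Some linear combination of them is an isomorphism at one point, and hence outside a proper analytic subset.

The same statements hold for $B$. They give trivializations of $\mathcal V|_F$ that are holomorphic locally on $F^\circ$ and meromorphic locally on $F$. At each point, any two of these trivializations differ by an element of $G$.

**5.2.3.** Fix $d\ge1$. Substitution $\varphi\mapsto\varphi(b\,e\,a)$ defines a map of coherent sheaves
$$(\operatorname{Sym}^d\mathcal V)^*\longrightarrow(\operatorname{Sym}^d\mathcal B\otimes\operatorname{Sym}^d\mathcal A)^*.$$
Let $\mathcal K$ be its kernel, of rank $k$. Units are dense in a finite-dimensional algebra. So, for general $y$, the fibre $\mathcal K(y)$ is the space $K_y$ of forms of degree $d$ on $V$ that vanish on $O_y$. We claim that $K_y$ is independent of the general point $y\in F$. We may assume $k>0$.

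Let $\mathcal U=\bigwedge^k(\operatorname{Sym}^d\mathcal V)^*$, and let $\ell\subset\mathcal U$ be the image of $\bigwedge^k\mathcal K$. The sheaf of Lie algebras $\mathcal A\oplus\mathcal B$ acts on $\mathcal U$ and preserves $\ell$. Define a coherent subsheaf $\mathcal U'\subset\mathcal U$ on $Y$ by the equations
$$\xi u\otimes l=u\otimes\xi l\qquad(\xi\in\mathcal A\oplus\mathcal B,\ l\in\ell).$$
Shrink $Y^\circ$ so that $\mathcal K$, $\ell$ and $\mathcal U'$ are subbundles on it.

The lines $\ell_y=\bigwedge^kK_y$ are $G$-stable and vary holomorphically with $y\in F^\circ$. The character by which $G$ acts on $\ell_y$ is therefore a fixed character $\chi$. Since $G$ is connected, the trivializations of 5.2.2 identify $\mathcal U'(y)$ with the $\chi$-eigenspace
$$U_\chi\subset\textstyle\bigwedge^k\operatorname{Sym}^dV^*.$$

The group $G$ acts trivially on $\operatorname{End}U_\chi$. So each $\theta\in\operatorname{End}U_\chi$ defines an endomorphism of $\mathcal U'|_{F^\circ}$ that does not depend on the trivialization. By 5.2.2, it is holomorphic on $F^\circ$ and meromorphic on $F$.

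Restricting these endomorphisms to $\ell$ gives sections of $\mathcal N|_F$, where $\mathcal N=\mathcal Hom(\ell,\mathcal U')$. The section defined by $\theta$ vanishes at $y$ exactly when $\theta(\ell_y)=0$. By Lemma 5.1.1, this condition on $\theta$ is independent of the general point $y$. Hence so are $\ell_y$ and $K_y$. This proves the claim.

**5.2.4.** There are only countably many degrees $d$, so the claim holds for all of them on a very general fibre $F$. For very general $y,y'\in F$, the orbits $O_y$ and $O_{y'}$ then have the same closure. They are therefore equal, and the cones of $e_y$ and $e_{y'}$ are isomorphic.

By Lemma 3.1.1, this holds on a dense Zariski open subset of the component of $Y\times_{S_1}Y$ dominating $S_1$. Comparing two general points of a fibre with a suitably general third point shows that the cone of $e$ is constant along $g$. ∎

This completes the proofs of Theorem 2.2.1 and Theorem A.

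## 6. Bott–Chern cohomology

### 6.1. Proof of Theorem B

**6.1.1.** Write $H_{BC}$ and $H_A$ for total Bott–Chern and Aeppli cohomology. The $\partial\bar\partial$-lemma is equivalent to the injectivity of the natural map $H_{BC}\to H_A$.

Bismut, Shen and Wei [BSW] construct a Chern character in Bott–Chern cohomology for coherent complexes on compact complex manifolds. It is multiplicative and commutes with pullback. It satisfies the Grothendieck–Riemann–Roch formula for every holomorphic map of such manifolds.

**6.1.2.** For a kernel $K$ on $M\times N$, choose closed forms representing $\operatorname{ch}K$ and $\operatorname{td}N$. Put
$$\phi_K(a)=p_{M*}\bigl(\operatorname{ch}K\wedge p_N^*(\operatorname{td}N\wedge a)\bigr).$$
This operator commutes with $\partial$ and $\bar\partial$. It therefore acts compatibly on $H_{BC}$ and $H_A$. Both actions are independent of the chosen representatives. Grothendieck–Riemann–Roch for projections and for the diagonal gives, on both cohomologies,
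$$\phi_{K'}\phi_K=\phi_{K'*K},\qquad\phi_{\mathcal O_\Delta}=\mathrm{id},$$
where $*$ denotes convolution of kernels.

**6.1.3.** Let $P'=P^\vee\otimes p_Y^*\omega_Y[\dim Y]$ be the kernel of the right adjoint of $\Phi$. Since $\Phi$ is fully faithful, $P'*P\cong\mathcal O_\Delta$ by [ABP, §5.2]. Thus the map $H_{BC}(Y)\to H_A(Y)$ is a retract of the map $H_{BC}(X)\to H_A(X)$. If the second map is injective, so is the first. ∎
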